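\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\newtheorem*{conj*}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
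\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Square divisors of dual forms]{Square divisors of dual forms and sums of three cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hooley and Heath-Brown showed that automorphy and the Riemann hypothesis for certain Hasse--Weil $L$-functions give a nearly optimal bound for the number of zeros of a diagonal cubic form in six variables. Wang obtained the optimal bound for the Fermat form, and with it the positive density of sums of three cubes, from two further hypotheses: the Ratios Conjectures, and a square-free sieve conjecture for the discriminant of the hyperplane sections.

We prove this square-free sieve conjecture for every diagonal cubic form in at least four variables, and more generally for every nonsingular cubic form $ax_0^3+G_1(y)+G_2(z)$ in at least four variables. For diagonal forms in at least five variables we reach primes up to $Z^{2-\eps}$ in a box of size $Z$, where the conjecture asks for $Z^{3/2}$. Consequently, hypotheses on $L$-functions alone imply that a positive proportion of the positive integers are sums of three nonnegative cubes, and that almost all integers $\not\equiv\pm4 \pmod 9$ are sums of three integer cubes.
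\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a nonsingular cubic form in $m\ge4$ variables with integer coefficients, and let $V\subset\PP^{m-1}$ be the hypersurface $F=0$. The hyperplanes $c\cdot x=0$ tangent to $V$ form a geometrically irreducible hypersurface $V^\vee$ of degree $3\cdot2^{m-2}$. Its primitive equation $\Delta\in\Z[c]$ is the \emph{dual form} of $F$, or the discriminant of its hyperplane sections. For real $Z,P\ge1$ put
\[
\cN(Z,P)=\#\{c\in\Z^m\cap[-Z,Z]^m:\ p^2\mid\Delta(c)\text{ for some prime }p\in[P,2P)\}.
\]

The dual form enters the circle method through Poisson summation. For diagonal $F$ and $m=6$, Hooley \cite{Hoo86,Hoo97} and Heath-Brown \cite{HB} proved that $F$ has $O(X^{3+\eps})$ integer zeros in $[-X,X]^6$, assuming standard analytic properties and the Riemann hypothesis for the $L$-functions of the smooth hyperplane sections of $V$. Wang \cite{Wan} removed the $\eps$ for $F=x_1^3+\dots+x_6^3$ under additional hypotheses. All of these concern $L$-functions except the following one, which controls the bad primes.

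\begin{conj*}[{Wang \cite[Conjecture 1.5, SFSC$_{p,3}$]{Wan}}]
There is $\eta_0=\eta_0(\Delta)>0$ such that
\[
\cN(Z,P)\ll_F Z^mP^{-\eta_0}\qquad\text{for all }Z\ge 1\text{ and }1\le P\le Z^{3/2}.
\]
\end{conj*}

The normalization of $\Delta$ is immaterial here, since the bound is trivial for bounded $P$. Hensel's lemma and the geometric sieve of Ekedahl \cite{Eke,Bha} give the bound for $P\le Z^{1-\delta}$, for any fixed $\delta>0$. Primes larger than the box are the usual obstacle in square-free sieves. They have been handled for binary forms of small degree \cite{Gre} and for certain polynomials with large symmetry groups \cite{Bha}, while the general results of Granville \cite{Gra} and Poonen \cite{Poo} over $\Z$ assume the $abc$ conjecture. Over function fields the square-free sieve is unconditional \cite{Poo}, and the analogue of Wang's density theorem needs only the Ratios Conjectures \cite{BGW}. Over $\Z$, Davidson \cite[\S13.3]{Dav} recently treated part of the conjectured range for the Fermat form in six variables, using a Fourier expansion modulo $p^2$.

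We prove the conjecture in its whole range for a class of forms that contains all diagonal ones. Theorems~\ref{th:long} and~\ref{th:main} combine to give the following statement.

\begin{thm*}
Let $F=ax_0^3+G_1(y)+G_2(z)$ be a nonsingular integral cubic form in $m\ge4$ variables, where $x_0$, $y$ and $z$ are disjoint nonempty groups of variables.
\begin{enumerate}
\item For $1\le P\le Z^{3/2}$ we have $\cN(Z,P)\ll_F Z^mP^{-1/1500}$.
\item Suppose that $G_1$ and $G_2$ each have at least two variables, and let $0<\eps\le1/2$. Then for $1\le P\le Z^{2-\eps}$ we have $\cN(Z,P)\ll_{F,\eps}Z^mP^{-\eps^2/50}$.
\end{enumerate}
\end{thm*}

Thus $\eta_0=1/200$ is admissible for $x_1^3+\dots+x_6^3$. The main theorems of \cite{Wan} concern diagonal forms with $m=6$, so the square-free sieve hypothesis can be deleted from each of them. To state the outcome we use Wang's labels for the other hypotheses. (HW2) is automorphy and the Riemann hypothesis for a list of Hasse--Weil $L$-functions attached to $V$ and its smooth hyperplane sections. (R2$'$) and (RA1$o$) are second and first moment estimates for the reciprocals of the $L$-functions of these sections, predicted by the Ratios Conjectures. They are Conjectures 1.2, 1.4 and 1.8 of \cite{Wan}. Inserting our theorem into \cite[Theorems 1.3 and 1.6]{Wan} gives the following.

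\begin{cor*}
Assume {\rm(HW2)} and {\rm(R2$'$)} for $F=x_1^3+\dots+x_6^3$.
\begin{enumerate}
\item The form $F$ has $O(X^3)$ integer zeros in $[-X,X]^6$, and the sums of three nonnegative cubes have positive lower density.
\item If {\rm(RA1$o$)} also holds, then $100\%$ of the integers $n\not\equiv\pm4\pmod9$ are sums of three integer cubes.
\end{enumerate}
Moreover, for any nonsingular diagonal cubic form in six variables, the hypotheses {\rm(HW2)}, {\rm(R2$'$)} and {\rm(RA1$o$)} for that form imply the Hasse principle for it.
\end{cor*}

Wang formulates the conjecture for an arbitrary nonsingular $F$. We do not prove it for forms without a splitting as in the theorem.

Section~\ref{sec:examples} contains examples that show where the difficulty lies. In Section~\ref{sec:dual} we use biduality to bound $\cN(Z,P)$ by exponential sums modulo $p^2$. The summand $ax_0^3$ contributes a sum $T(h)$ of length about $Z$ whose phase is a multiple of $hn^{3/2}/p^2$. Sums and energies of such modular roots are studied in \cite{DKSZ,KSSZ,Bai}.

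In Section~\ref{sec:large} we show that $T(h)$ is close to its trivial bound for at most $p^{1-\delta}$ of the $p^2$ frequencies $h$. We use the shifts $n\mapsto n+ab$ familiar from Burgess \cite{Bur} and Friedlander--Iwaniec \cite{FI}, and then average over $h$. This leads to the restriction of the dual form of a Fermat cubic to a pencil, whose multiple roots are detected by a second discriminant. That estimate suffices for part (2) of the theorem, and hence for the corollary.

Section~\ref{sec:energy} treats the fourth moment of $T$, which corresponds to diagonal forms with $m=4$. Wang observed in \cite{Wan} that this case implies all other diagonal cases. Here we combine Section~\ref{sec:large} with the eigenvalue method of Schoen and Shkredov \cite{SS,Shk}. The proofs are completed in Section~\ref{sec:sieve}.

\section{Motivating examples}\label{sec:examples}

The first example introduces a polynomial needed in Section~\ref{sec:large}. The others are for orientation and are not used in the proofs.

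\begin{example}\label{ex:fermat}
For $s\ge3$ define a form $\Theta_s\in\Z[c_1,\dots,c_s]$ by
\begin{equation}\label{eq:theta}
\Theta_s(x_1^2,\dots,x_s^2)=\prod_{\pm}\,(x_1^3\pm x_2^3\pm\dots\pm x_s^3).
\end{equation}
The product has $2^{s-1}$ factors and is even in each $x_i$, so the definition makes sense. The factors are irreducible and pairwise non-proportional. Hence $\Theta_s$ is square-free in $\Q[c]$. It is the dual form of $x_1^3+\dots+x_s^3$.
\end{example}

\begin{example}
Take $s=4$ and $p=11$. At $x=(1,2,3,2)$ the factors in \eqref{eq:theta} are $44$, $28$, $28$, $12$, $-10$, $-26$, $-26$ and $-42$. So $11$ divides $\Theta_4(1,4,9,4)$ exactly once. On the other hand $1+8+27+79^3=121\cdot4075$ and $79^2\equiv70\pmod{121}$, so $11^2$ divides $\Theta_4(1,4,9,70)$. The two vectors agree modulo $11$. Divisibility of this kind cannot be seen modulo $p$, and it escapes the geometric sieve.

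In general one expects about $Z^m/p$ points of the box with $p\mid\Delta(c)$. Summing this over $P\le p<2P$ saves only a logarithm. We must therefore gain some power of $Z$ from the second factor $p$, and any power will do.
\end{example}

\begin{example}
Let $m=4$, let $F$ be the Fermat form, and let $p$ be close to $Z^{3/2}$. The problem is essentially to show that
\[
n_1^{3/2}+n_2^{3/2}\equiv n_3^{3/2}+n_4^{3/2}\pmod{p^2},\qquad |n_i|\le Z,
\]
has $O(Z^{5/2-\delta})$ solutions. The associated exponential sums have length $Z\approx(p^2)^{1/3}$. Roughly speaking, Poisson summation turns each of them into $Z/p$ times a cubic Weyl sum of length $p^2/Z$. Weyl's inequality then gives about $Z^{1/4}p^{1/2}$, which is the trivial bound exactly when $p\approx Z^{3/2}$.
\end{example}

\section{The dual form and exponential sums modulo \texorpdfstring{$p^2$}{p2}}\label{sec:dual}

We now bound $\cN(Z,P)$ in terms of exponential sums, one for each summand of $F$. Throughout, $F=G_0+G_1+G_2$ is as in the theorem, with $G_0=ax_0^3$. Each $G_i$ is then nonsingular. Implied constants may depend on $F$ and $\eps$. The theorem is trivial for bounded $P$, so we assume that $P$, $Z$ and the prime $p$ are large in terms of $F$ and $\eps$. We write
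\[
q=p^2,\qquad e_q(t)=e^{2\pi it/q},\qquad \|f\|_s=\Big(\frac1q\sum_{h\bmod q}|f(h)|^s\Big)^{1/s}.
\]
The symbol $\Hess G$ denotes the Hessian determinant of $G$, and $p\sim P$ means that $p$ is a prime in $[P,2P)$.

\begin{remark}\label{rem:facts}
We rely on three known results.
\begin{enumerate}
\item \emph{Biduality} \cite[Chapter 1]{GKZ}. The gradient $\nabla\Delta$ defines a birational map $V^\vee\dashrightarrow V$, inverse to the Gauss map $x\mapsto\nabla F(x)$.
\item \emph{The geometric sieve} (\cite{Eke}, \cite[Theorem 3.3]{Bha}). Let $f,g\in\Z[c_1,\dots,c_m]$ be coprime in $\Q[c]$. The number of $c\in\Z^m\cap[-Z,Z]^m$ for which $f(c)$ and $g(c)$ have a common prime factor $p\ge P$ is $O_{f,g}(Z^m/P+Z^{m-1})$.
\item \emph{Dimension growth} \cite{BHS}. An absolutely irreducible integral form of degree at least $6$ in $s\ge4$ variables has $O(Z^{s-2+\eps})$ integer zeros in $[-Z,Z]^s$.
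\end{enumerate}
\end{remark}

\begin{definition}
Let $G$ be a nonsingular integral cubic form in $n\ge1$ variables, and let $\nu$ be a unit modulo $q$. Let $X_{G,\nu}$ be the set of pairs $(c,x)$ with $c\in\Z^n\cap[-Z,Z]^n$ and $x\in(\Z/q)^n$ such that
\[
c\equiv\nu\nabla G(x)\pmod q,\qquad p\nmid\Hess G(x).
\]
For $h$ modulo $q$ put
\[
T_{G,\nu}(h)=\sum_{(c,x)\in X_{G,\nu}}e_q(hG(x)).
\]
\end{definition}

Each $c$ occurs in at most $2^n$ pairs. Indeed, by B\'ezout's theorem $n$ quadratic equations have at most $2^n$ nonsingular solutions in $\F_p^n$, and each of these lifts uniquely modulo $q$. In particular $T_{G,\nu}(h)\ll Z^n$.

Put $\Gamma(c)=(\Hess F)(\nabla\Delta(c))$. Let $W_p$ be the number of $c\in\Z^m\cap[-Z,Z]^m$ with $p^2\mid\Delta(c)$ and $p\nmid\Gamma(c)$.

\begin{proposition}\label{prop:reduction}
We have
\begin{align}
\cN(Z,P)&\ll Z^m/P+Z^{m-1}+\sum_{p\sim P}W_p,\label{eq:red}\\
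W_p&\ll Z^{m-1}(1+Z/p^2),\label{eq:hensel}\\
W_p&\le2\max_\nu\|T_{G_0,\nu}\,T_{G_1,\nu}\,T_{G_2,\nu}\|_1.\label{eq:fourier}
\end{align}
\end{proposition}

\begin{proof}
We have $\Hess F=6ax_0\cdot\Hess G_1\cdot\Hess G_2$. Since $G_i$ is nonsingular, the map $\nabla G_i$ is finite and hence dominant, so its Jacobian $\Hess G_i$ is a nonzero polynomial. The form $F$ is irreducible and involves every variable, while each of the three factors omits some variable. Thus $F\nmid\Hess F$. By biduality $\Gamma$ does not vanish identically on $V^\vee$, so $\Delta$ and $\Gamma$ are coprime. The geometric sieve gives \eqref{eq:red}.

The polynomial $\Gamma$ is a multiple of $\partial\Delta/\partial c_0$. So if $c$ is counted by $W_p$ and its other coordinates are fixed, then $c_0$ is a simple root of $\Delta$ modulo $p$. By Hensel's lemma $c_0$ lies in $O(1)$ classes modulo $q$. This proves \eqref{eq:hensel}.

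By biduality, the polynomial $F(\nabla\Delta(c))$ vanishes on $V^\vee$, and so do the $2\times2$ minors of the matrix with rows $c$ and $\nabla F(\nabla\Delta(c))$. These polynomials are therefore divisible by $\Delta$ in $\Z[c]$. Let $c$ be counted by $W_p$ and put $x=\nabla\Delta(c)$. Then $F(x)$ and the minors vanish modulo $q$. Since $p\nmid\Gamma(c)=\Hess F(x)$, both $c$ and $x$ are nonzero modulo $p$. The Hessian matrix at $x$ is invertible modulo $p$ and sends $x$ to $2\nabla F(x)$, so $\nabla F(x)$ is nonzero modulo $p$ as well. Hence $c\equiv\nu\nabla F(x)\pmod q$ for a unit $\nu$.

Multiplying $x$ by a unit, we may assume that $\nu$ is either $1$ or a fixed quadratic non-residue. Splitting $c$ and $x$ into three blocks, we obtain an element of $X_{G_0,\nu}\times X_{G_1,\nu}\times X_{G_2,\nu}$ on which $G_0+G_1+G_2\equiv0\pmod q$. This element determines $c$, and orthogonality gives \eqref{eq:fourier}.
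\end{proof}

For a summand with at least two variables we need only a mean square over $p$. It comes from the fact that a nonzero integer has few large prime factors, which is used for modular roots in \cite{KSSZ}.

\begin{lemma}\label{lem:mean}
Let $G\in\{G_1,G_2\}$ have $n\ge2$ variables, and let $Z^{9/10}\le P\le Z^{2-\eps}$. Then
\[
\sum_{p\sim P}\max_\nu\|T_{G,\nu}\|_2^2\ll Z^{2n}.
\]
\end{lemma}

\begin{proof}
The form $\widetilde G(x,x')=G(x)-G(x')$ in $2n\ge4$ variables is nonsingular. Its dual form $\widetilde\Delta$ is absolutely irreducible of degree at least $12$, and $\widetilde\Delta(\nabla\widetilde G)$ is divisible by $\widetilde G$ over $\Q$.

By orthogonality, $\|T_{G,\nu}\|_2^2$ counts the pairs of elements $(c,x),(c',x')$ of $X_{G,\nu}$ with $\widetilde G(x,x')\equiv0\pmod q$. For such a pair $(c,-c')\equiv\nu\nabla\widetilde G(x,x')$, so $p\mid\widetilde\Delta(c,-c')$ because $p$ is large. Each $(c,c')$ comes from $O(1)$ pairs. The sum in the lemma is therefore
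\[
\ll\#\{(p,u):\ p\sim P,\ u\in\Z^{2n}\cap[-Z,Z]^{2n},\ p\mid\widetilde\Delta(u)\}.
\]
A nonzero value $\widetilde\Delta(u)$ has $O(1)$ prime factors $p\ge Z^{9/10}$, so these $u$ contribute $O(Z^{2n})$. By dimension growth, the zeros of $\widetilde\Delta$ contribute $O(PZ^{2n-2+\eps})=O(Z^{2n})$.
\end{proof}

We give the sum in one variable its own notation. For $p\ge Z^{9/10}$ and a unit $\nu$ modulo $q$ put
\begin{equation}\label{eq:T}
X=\{x\in(\Z/q)^\times:\ \nu x^2\equiv n\ \text{for some integer }|n|\le Z\},\qquad T(h)=\sum_{x\in X}e_q(hx^3).
\end{equation}
Since $q>2Z+1$, the integer $n$ is determined by $x$. Also $|X|\le6Z$. For a fixed integer $a\ne0$, the sum $T_{ax^3,\nu}(h)$ equals $T(ah)$, formed with the unit $3a\nu$ in place of $\nu$. All estimates for $T$ below are uniform in $\nu$.

\section{Large values of the sum in one variable}\label{sec:large}

The aim of this section is Proposition~\ref{prop:large}. We first study the dual form of Example~\ref{ex:fermat} along the lines in the direction $(1,\dots,1)$. Fix $k\ge2$ and put
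\[
g(b,t)=\Theta_{2k}(b_1+t,\dots,b_{2k}+t)\in\Z[b,t].
\]
Eliminating $t$ from $g$ and $\partial g/\partial t$ amounts to taking the discriminant of a discriminant. Iterated discriminants along pencils are studied in \cite{DDM}, and a double discriminant is used for sieving in \cite{Bha2}. The nonvanishing that we need is proved directly below.

\begin{lemma}\label{lem:pencil}
Let $p$ be large in terms of $k$, and let $1\le B<p$ be an integer. The tuples $b\in\{1,\dots,B\}^{2k}$ can be divided into three classes with the following properties.
\begin{enumerate}
\item The first class has $O_k(B^k)$ elements.
\item The second class has $O_k(B^{2k-1})$ elements, and for each of them $g(b,t)$ has $O_k(1)$ roots $t$ modulo $p$.
\item For each $b$ in the third class, $g(b,t)$ has $O_k(1)$ roots $t$ modulo $p^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The polynomial $g$ is the image of the square-free polynomial $\Theta_{2k}(b)$ under an automorphism of $\Q[b,t]$. So $g$ is square-free, and by Gauss's lemma it is coprime to $\partial g/\partial t$ in $\Q(b)[t]$. Clearing denominators gives an identity
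\begin{equation}\label{eq:iterated}
u\,g+v\,\frac{\partial g}{\partial t}=D(b),\qquad u,v\in\Z[b,t],\quad0\ne D\in\Z[b].
\end{equation}
As $p$ is large, $D$ is a nonzero polynomial modulo $p$.

The first class consists of the tuples in which every value occurs an even number of times. There are $O_k(B^k)$ of these. We claim that for any other $b$ the polynomial $g(b,t)$ is nonzero in $\F_p[t]$. Choose a square root of $t+\beta$ for each value $\beta$ occurring in $b$. The values $\beta$ are distinct modulo $p$, so these square roots are linearly independent over $\F_p(t)$ by Kummer theory. By \eqref{eq:theta}, $g(b,t)$ is a product of factors
\[
\sum_{i=1}^{2k}\pm(t+b_i)\sqrt{t+b_i}.
\]
Take a value $\beta$ occurring an odd number of times. In every factor the coefficient of $(t+\beta)\sqrt{t+\beta}$ is an odd integer of absolute value at most $2k<p$. So no factor vanishes, and the claim follows. For such $b$ there are $O_k(1)$ roots modulo $p$.

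The second class consists of the remaining tuples with $p\mid D(b)$. A nonzero polynomial over $\F_p$ of bounded degree has $O_k(B^{2k-1})$ zeros on a grid of side $B$, which gives (2). For all other tuples, \eqref{eq:iterated} shows that every root modulo $p$ is simple. Hensel's lemma gives (3).
\end{proof}

\begin{proposition}\label{prop:large}
Let $0<\eps\le1/2$ and $\sigma=\eps^2/25$. If $Z^{9/10}\le p\le2Z^{2-\eps}$, then the set
\[
\Omega=\{h\bmod q:\ |T(h)|>Z^{1-\sigma}\}
\]
satisfies $|\Omega|\ll pZ^{-\eps/10}$.
\end{proposition}

\begin{proof}
Choose
\[
k=\lceil4/\eps\rceil,\qquad B=\lfloor Z^{\eps/2}\rfloor,\qquad A=\tfrac1{32}Z^{1-\sigma-\eps/2}.
\]
Let $\cA$ be the set of primes in $(A,2A]$ other than $p$, so that $|\cA|\gg A/\log Z$. Let $\cP$ be the set of pairs of integers $(n,\ell)$ with $|n|\le Z$, $\ell\in\cA$ and $\ell\nmid n$. Then $|\cP|\ll Z|\cA|$.

We first count these pairs in a residue class, as in Greaves's sieve \cite{Gre}. For $Q\in\{p,q\}$ and any integer $t$,
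\begin{equation}\label{eq:fractions}
\#\{(n,\ell)\in\cP:\ n\equiv t\ell\pmod Q\}\le1+8ZA/Q.
\end{equation}
Indeed, distinct pairs give distinct reduced fractions $n/\ell\in[-Z/A,Z/A]$. For two pairs in the class, $Q$ divides $n\ell'-n'\ell$, so the fractions differ by at least $Q/(4A^2)$.

Now put
\[
\Phi(h,n)=\sum_{\substack{x\in(\Z/q)^\times\\ \nu x^2\equiv n}}e_q(hx^3).
\]
This is a real number of absolute value at most $2$, and $T(h)=\sum_{|n|\le Z}\Phi(h,n)$. For $\ell\in\cA$ and $1\le b\le B$, shifting the interval and removing the multiples of $\ell$ gives
\[
\Big|T(h)-\sum_{|n|\le Z,\ \ell\nmid n}\Phi(h,n+\ell b)\Big|\le8AB+4Z/A+2\le\tfrac12Z^{1-\sigma}.
\]
Sum over $\ell$ and $b$ and apply H\"older's inequality. For every $h\in\Omega$ we obtain
\[
\big(|\cA|BZ^{1-\sigma}\big)^{2k}\ll\big(Z|\cA|\big)^{2k-1}\sum_{(n,\ell)\in\cP}\Big(\sum_{b=1}^B\Phi(h,n+\ell b)\Big)^{2k}.
\]

We sum this over $h\in\Omega$ and extend the sum on the right to all $h$ modulo $q$. By orthogonality, the sum over $h$ of the $2k$-th power is $q$ times the number of $b\in\{1,\dots,B\}^{2k}$ and units $x_1,\dots,x_{2k}$ with
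\[
\nu x_i^2\equiv n+\ell b_i\quad(1\le i\le 2k),\qquad x_1^3+\dots+x_{2k}^3\equiv0\pmod q.
\]
There are at most $2^{2k}$ choices of the $x_i$ for given $n,\ell,b$. By \eqref{eq:theta} and the homogeneity of $\Theta_{2k}$, a solution forces $g(b,n\bar\ell)\equiv0\pmod q$, where $\bar\ell$ is the inverse of $\ell$ modulo $q$. Let $J$ be the number of $(n,\ell)\in\cP$ and $b$ satisfying this congruence. We have shown that
\begin{equation}\label{eq:OmegaJ}
|\Omega|\ll\frac{Z^{2k\sigma}\,qJ}{B^{2k}Z|\cA|}.
\end{equation}

Since $B<p$, Lemma~\ref{lem:pencil} and \eqref{eq:fractions} give
\[
J\ll B^kZ|\cA|+B^{2k-1}\Big(1+\frac{ZA}p\Big)+B^{2k}\Big(1+\frac{ZA}q\Big).
\]
Substituting in \eqref{eq:OmegaJ}, we find
\[
|\Omega|\ll pZ^{2k\sigma}\Big(\frac p{B^k}+\frac p{ZA}+\frac1B+\frac1p\Big)\log Z.
\]
The four terms in parentheses are $O(Z^{-\eps})$, $O(Z^{\sigma-\eps/2})$, $O(Z^{-\eps/2})$ and $O(Z^{-9/10})$. Hence $|\Omega|\ll pZ^{(2k+1)\sigma-\eps/2}\log Z$. Finally $2k+1\le8/\eps+3\le19/(2\eps)$, so the exponent is at most $-3\eps/25$. This is less than $-\eps/10$.
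\end{proof}

\section{The additive energy modulo \texorpdfstring{$p^2$}{p2}}\label{sec:energy}

Here we bound the fourth moment of $T$ for every single prime in the range
\begin{equation}\label{eq:range}
Z^{9/10}\le p\le2Z^{3/2},
\end{equation}
which is assumed throughout the section. We begin with two estimates modulo $p$. Put $L=Z^2/p$, and for $t\in\F_p$ define
\[
w(t)=\#\{n\in\Z:\ |n|\le Z,\ n\equiv t\bmod p\},\qquad
\rho(t)=\sum_{\substack{x,y\in\F_p\\x^3-y^3=t}}w(\nu x^2)\,w(\nu y^2).
\]
The Fourier expansion $w(t)=\sum_{j\in\F_p}\hat w(j)e_p(jt)$ satisfies
\begin{equation}\label{eq:what}
|\hat w(j)|\ll Z/p,\qquad\sum_{j\ne0}|\hat w(j)|\ll\log p.
\end{equation}
We use the following bounds of Weil and Lang--Weil (see \cite[Chapter 11]{IK} and \cite{LW}). A complete exponential sum with a cubic polynomial phase has modulus at most $2\sqrt p$. The Fermat cubic surface has $p^2+O(p)$ points over $\F_p$. A geometrically irreducible space curve of bounded degree has $p+O(\sqrt p)$ points.

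\begin{lemma}\label{lem:curve}
Let $j\in(\F_p^\times)^4$, and let $C_j\subset\PP^3$ be the curve $\sum x_i^3=\sum j_ix_i^2=0$. Suppose that $\sum_{i\in I}j_i^3=0$ for at most one nonempty set $I\subset\{1,2,3,4\}$. Then $C_j$ is geometrically irreducible.
\end{lemma}

\begin{proof}
We work over $\overline{\F}_p$. At a singular point $x$ of the scheme $C_j$, the nonzero vectors $(x_i^2)$ and $(j_ix_i)$ are proportional. After scaling $x$ we have $x_i^2=j_ix_i$ for all $i$. So $x_i=j_i$ on a nonempty set $I$, $x_i=0$ elsewhere, and $\sum_{i\in I}j_i^3=0$. By hypothesis there is at most one singular point. In particular the complete intersection $C_j$ is reduced.

Such a point is an ordinary node. Indeed, on the cubic the curve is cut out by $\Lambda=3\sum j_ix_i^2-2\sum x_i^3$, whose gradient vanishes at $x$. Its Hessian matrix $H=\diag(6j_i-12x_i)=\diag(\pm6j_i)$ is nondegenerate, and $Hx=-6(x_i^2)$. Thus the affine tangent space of the cubic at $x$ is the $H$-orthogonal complement $x^\perp$, and $H$ is nondegenerate on $x^\perp/\langle x\rangle$.

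The curve $C_j$ has bidegree $(3,3)$ on the smooth quadric $\sum j_ix_i^2=0$. If it split into curves of bidegrees $(\alpha,\beta)$ and $(3-\alpha,3-\beta)$, their intersection number would be $\alpha(3-\beta)+\beta(3-\alpha)\ge3$. They could meet only at nodes of $C_j$, hence transversally. This would give at least three singular points.
\end{proof}

\begin{lemma}\label{lem:modp}
We have
\begin{equation}\label{eq:modp}
\sum_{t:\ \rho(t)>72L}\rho(t)^2\ll\frac{Z^{15/4}}p(\log Z)^4,\qquad\sum_t\rho(t)^3\ll\frac{Z^6}{p^2}(\log Z)^6.
\end{equation}
\end{lemma}

\begin{proof}
Put $U_\nu(h)=\sum_{x\in\F_p}w(\nu x^2)e_p(hx^3)$, a real number. The mean of $\rho$ is $\bar\rho=U_\nu(0)^2/p\le36L$. By Parseval's identity,
\[
\mathcal V:=\sum_t(\rho(t)-\bar\rho)^2=\frac1p\sum_{h\ne0}U_\nu(h)^4.
\]
We first prove that
\begin{equation}\label{eq:variance}
\mathcal V\ll\big(p^{3/2}+Z^2+Z^4/p^2\big)(\log Z)^4.
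\end{equation}

Write $U_\nu(h)=\sum_j\hat w(j)S_\nu(h,j)$ with $S_\nu(h,j)=\sum_xe_p(hx^3+\nu jx^2)$. For $h\ne0$ the term $j=0$ is real and $O(Z/\sqrt p)$, which accounts for the term $Z^4/p^2$ in \eqref{eq:variance}. Let $U^*_\nu(h)$ be the sum of the other terms, which is also real. Choose $\nu'$ so that $\nu'/\nu$ is a non-residue modulo $p$. Then
\begin{equation}\label{eq:Psi}
\frac1p\sum_{h\ne0}U_\nu^*(h)^4\le\frac1p\sum_{\kappa\in\{\nu,\nu'\}}\sum_{h\ne0}U_\kappa^*(h)^4=\sum_{j\in(\F_p^\times)^4}\hat w(j_1)\cdots\hat w(j_4)\,\Psi(j),
\end{equation}
where
\[
\Psi(j)=\frac1p\sum_{\kappa\in\{\nu,\nu'\}}\sum_{h\ne0}\prod_{i=1}^4S_\kappa(h,j_i).
\]
Always $\Psi(j)\ll p^2$. Including $h=0$ changes $\Psi(j)$ by $O(p)$, since each $S_\kappa(0,j_i)$ is a Gauss sum. The complete sum over $h$ imposes $\sum x_i^3=0$. As $\kappa$ runs over $\{\nu,\nu'\}$ and $\lambda$ over $\F_p^\times$, the product $\kappa\lambda^2$ takes every nonzero value twice. Grouping the solutions into lines through the origin, and writing $Y$ for the Fermat cubic surface, we get
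\[
\Psi(j)=2\sum_{x\in Y(\F_p)}\sum_{t\ne0}e_p\Big(t\sum_ij_ix_i^2\Big)+O(p)=2p\,\#C_j(\F_p)-2\,\#Y(\F_p)+O(p).
\]
So $\Psi(j)\ll p^{3/2}$ if $C_j$ is geometrically irreducible. These $j$ contribute $O(p^{3/2}(\log p)^4)$ to \eqref{eq:Psi}.

For any other $j$, Lemma~\ref{lem:curve} gives two distinct vanishing subsums of $\sum j_i^3$. These are independent linear equations in the $j_i^3$. For each of the $O(1)$ pairs of subsums, two coordinates of $j$ therefore determine the other two up to nine choices. By \eqref{eq:what} these $j$ contribute $O(p^2(Z/p)^2(\log p)^2)$. This proves \eqref{eq:variance}.

If $\rho(t)>72L$ then $\rho(t)\le2(\rho(t)-\bar\rho)$. So the first sum in \eqref{eq:modp} is at most $4\mathcal V$, and the first bound follows from \eqref{eq:variance} and \eqref{eq:range}.

For the second bound we estimate $\rho$ pointwise. Let $t\ne0$. The cubic curve $x^3-y^3=t$ is absolutely irreducible, so $jx^2+j'y^2$ is nonconstant on it whenever $(j,j')\ne(0,0)$. Bombieri's theorem \cite[Theorem 6]{Bom} states that, for large $p$, an exponential sum along an absolutely irreducible curve of bounded degree, with a nonconstant polynomial phase of bounded degree, is $O(\sqrt p)$. Expanding both weights in $\rho(t)$ gives
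\[
\rho(t)\ll L+\sqrt p\,(Z/p+\log p)^2\ll L+\sqrt p\,(\log p)^2.
\]
Also $\rho(0)\le3U_\nu(0)\max w\ll Z+L$. Separating $t=0$, the $t$ with $\rho(t)\le72L$, and the rest, we obtain
\[
\sum_t\rho(t)^3\ll Z^3+pL^3+\big(L+\sqrt p\,(\log p)^2\big)\mathcal V.
\]
Here $pL^3=Z^6/p^2$, and $L\mathcal V\ll Z^6/p^2$ by the bound for $\mathcal V$ above. Each of $Z^3$, $p^2$, $p^{1/2}Z^2$ and $p^{-3/2}Z^4$ is $O(Z^6/p^2)$ by \eqref{eq:range}. Together with \eqref{eq:variance} this proves the second bound.
\end{proof}

We now return to the modulus $q$. The lower bound for the trace in the next proof, and the use of the third moment to bound it from above, are due to Shkredov \cite{Shk}; see also the account in \cite{BHR}. The saving comes from Proposition~\ref{prop:large}.

\begin{proposition}\label{prop:energy}
For every prime $p$ satisfying \eqref{eq:range} we have $\|T\|_4^4\ll Z^{4-1/500}/p$.
\end{proposition}

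\begin{proof}
We may assume that the set $X$ in \eqref{eq:T} is nonempty. For $d$ modulo $q$ let $r(d)$ be the number of $(x,y)\in X^2$ with $x^3-y^3\equiv d$. Then
\begin{equation}\label{eq:r}
r(d)=\frac1q\sum_h|T(h)|^2e_q(hd),\qquad\|T\|_4^4=\sum_dr(d)^2.
\end{equation}
An element $x\in X$ is determined by its class modulo $p$ together with the integer $n\equiv\nu x^2$. Hence $\sum_{d\equiv t\ (p)}r(d)\le\rho(t)$, and Lemma~\ref{lem:modp} gives
\begin{equation}\label{eq:rmoments}
\mathcal H:=\sum_{d:\ r(d)>72L}r(d)^2\ll\frac{Z^{15/4}}p(\log Z)^4,\qquad\sum_dr(d)^3\ll\frac{Z^6}{p^2}(\log Z)^6.
\end{equation}

Put $K=Z^{1/500}$ and $\cD=\{d:\ L/K<r(d)\le72L\}$. This set is symmetric, and $|\cD|\le K|X|^2/L\ll Kp$. Define symmetric matrices indexed by $X$:
\[
M(x,y)=1_{\cD}(x^3-y^3),\qquad R(x,y)=r(x^3-y^3).
\]
Let $\mu\ge0$ be the largest eigenvalue of $M$. The sum of the entries of $M$ equals $\sum_{d\in\cD}r(d)$ and is at most $\mu|X|$. Splitting $\sum r(d)^2$ according to the size of $r(d)$, we get
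\begin{equation}\label{eq:Emu}
\|T\|_4^4\le\frac LK|X|^2+72L\mu|X|+\mathcal H\ll\frac{Z^4}p\Big(\frac1K+\frac\mu Z\Big).
\end{equation}
It remains to show that $\mu\ll Z/K$.

By the Perron--Frobenius theorem, $\mu$ has a unit eigenvector $f$ with nonnegative entries. The matrix $R$ is positive semidefinite by \eqref{eq:r}, so $MRM$ is too. Moreover $R\ge(L/K)M$ entrywise. Hence
\begin{equation}\label{eq:lower}
\tr(MRM)\ge f^{t}MRMf=\mu^2f^{t}Rf\ge\mu^3L/K.
\end{equation}

On the other hand,
\[
\tr(MRM)=\sum_{x,y,z\in X}M(x,y)M(x,z)\,r(y^3-z^3).
\]
The terms with $r(y^3-z^3)>72L$ contribute at most $|X|\mathcal H$. For the others, let $C(d_1,d_2)$ be the number of $(x,y,z)\in X^3$ with $x^3-y^3\equiv d_1$ and $x^3-z^3\equiv d_2$. Two triples give the same $(d_1,d_2)$ exactly when $x^3-x'^3\equiv y^3-y'^3\equiv z^3-z'^3$. So $\sum C(d_1,d_2)^2=\sum_dr(d)^3$, and the Cauchy--Schwarz inequality gives
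\begin{equation}\label{eq:upper}
\tr(MRM)\le|X|\mathcal H+\Big(\sum_dr(d)^3\Big)^{1/2}\Big(72L\sum_{d_1,d_2\in\cD}r(d_2-d_1)\Big)^{1/2}.
\end{equation}

Apply Proposition~\ref{prop:large} with $\eps=1/2$, so that $\sigma=1/100$ and $|\Omega|\ll pZ^{-1/20}$. By \eqref{eq:r} and Parseval's identity,
\begin{align*}
\sum_{d_1,d_2\in\cD}r(d_2-d_1)&=\frac1q\sum_h|T(h)|^2\Big|\sum_{d\in\cD}e_q(hd)\Big|^2
\le Z^{2-1/50}|\cD|+\frac{|\Omega|}q|X|^2|\cD|^2\\
&\ll KpZ^{2-1/50}+K^2pZ^{2-1/20}\ll KpZ^{2-1/50}.
\end{align*}
Inserting this and \eqref{eq:rmoments} into \eqref{eq:upper} yields
\[
\tr(MRM)\ll\frac{Z^5}p\,K^{1/2}Z^{-1/100}(\log Z)^3.
\]
By \eqref{eq:lower}, $\mu^3\ll K^{3/2}Z^{3-1/100}(\log Z)^3=Z^{3-7/1000}(\log Z)^3$. Since $7/3000>1/500$, we conclude that $\mu\ll Z/K$. Now \eqref{eq:Emu} gives the result.
\end{proof}

\section{The square-free sieve}\label{sec:sieve}

We can now prove the theorem stated in the Introduction. Small primes are immediate. If $P\le Z^{9/10}$, then \eqref{eq:red} and \eqref{eq:hensel} give
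\begin{equation}\label{eq:small}
\cN(Z,P)\ll Z^m/P+Z^{m-1}P\ll Z^mP^{-1/9}.
\end{equation}
For larger $P$, and for each $p\sim P$, choose a unit $\nu$ attaining the maximum in \eqref{eq:fourier} and write $T_i=T_{G_i,\nu}$. Let $m_i$ be the number of variables of $G_i$, so that $m=1+m_1+m_2$. Multiplication by a unit permutes the frequencies $h$. So Propositions~\ref{prop:large} and~\ref{prop:energy} apply to every $T_i$ with $m_i=1$.

\begin{theorem}\label{th:long}
Suppose that $m_1,m_2\ge2$, and let $0<\eps\le1/2$. Then $\cN(Z,P)\ll Z^mP^{-\eps^2/50}$ for $1\le P\le Z^{2-\eps}$.
\end{theorem}

\begin{proof}
By \eqref{eq:small} we may assume that $P\ge Z^{9/10}$. Put $\sigma=\eps^2/25$. By Proposition~\ref{prop:large}, we have $|T_0(h)|\le Z^{1-\sigma}$ outside a set of $O(pZ^{-\eps/10})$ frequencies. On that set we use the trivial bound $T_0T_1T_2\ll Z^m$. Thus \eqref{eq:fourier} gives
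\[
W_p\ll Z^{1-\sigma}\|T_1\|_2\|T_2\|_2+Z^{m-\eps/10}/p.
\]
Sum over $p\sim P$ and use the Cauchy--Schwarz inequality and Lemma~\ref{lem:mean}:
\[
\sum_{p\sim P}W_p\ll Z^{1-\sigma}Z^{m_1}Z^{m_2}+Z^{m-\eps/10}\ll Z^{m-\sigma}.
\]
Since $P\le Z^2$, the result follows from \eqref{eq:red}.
\end{proof}

\begin{theorem}\label{th:main}
Suppose that $m_1,m_2\ge1$ and $m\ge4$. Then $\cN(Z,P)\ll Z^mP^{-1/1500}$ for $1\le P\le Z^{3/2}$.
\end{theorem}

\begin{proof}
If $m_1,m_2\ge2$, this follows from Theorem~\ref{th:long} with $\eps=1/2$. So we may assume that $m_1=1$ and $m_2=m-2\ge2$. By \eqref{eq:small} we may also assume that $P\ge Z^{9/10}$. By \eqref{eq:fourier}, H\"older's inequality and Proposition~\ref{prop:energy},
\[
W_p\le2\|T_0\|_4\|T_1\|_4\|T_2\|_2\ll\big(Z^{4-1/500}/p\big)^{1/2}\|T_2\|_2.
\]
The Cauchy--Schwarz inequality and Lemma~\ref{lem:mean}, with $\eps=1/2$, give
\[
\sum_{p\sim P}W_p\ll Z^{2-1/1000}\Big(\sum_{p\sim P}\frac1p\Big)^{1/2}Z^{m-2}\ll Z^{m-1/1000}.
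\]
Since $P\le Z^{3/2}$, the result follows from \eqref{eq:red}.
\end{proof}

\begin{remark}
For diagonal $F$ no average over $p$ is needed to bound $W_p$. The product $T_0T_1T_2$ then factors into $m$ sums in one variable. Applying Proposition~\ref{prop:energy} to four of them gives $W_p\ll Z^{m-1/500}/p$ for every prime in the range \eqref{eq:range}.
\end{remark}

\end{document}
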